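# The Price of Incentivizing Exploration, Prior by Prior: A Characterization via Gittins Indices and Unlocking Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In incentivized exploration, a bandit algorithm can only recommend arms, and its recommendations must be Bayesian incentive-compatible (BIC). We characterize the optimal Bayesian regret of BIC algorithms for every independent prior and every time horizon, up to logarithmic factors. Incentives act as release dates. An arm is unlocked once some BIC algorithm can reach it with inverse-polynomial probability, and the optimal BIC regret matches that of an unconstrained planner who must wait for each arm to be unlocked. We also give an explicit formula in single-arm quantities, tight up to a factor $\tilde O(K)$ for $K$ arms.

The main step is to show that the optimal unconstrained policy, the Gittins index policy, is exactly BIC for agents with geometric beliefs about their arrival time. Launching it at a random time transfers this property, up to an exponentially small error, to agents who know when they arrive. For Beta priors, we find that the price of incentives is governed by the ratio between the strengths of the priors. Finally, we answer a question of Sellke and Slivkins: for Beta and truncated Gaussian priors, all arms can be sampled with polynomial regret, although this may take exponentially many rounds.

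## 1 Introduction

A platform that recommends products learns about them only when its users try them. The platform would like some users to experiment for the benefit of later ones, while each user wants whatever looks best for herself. The platform cannot force a choice. But it alone sees past outcomes, and it can use this advantage to make experimental recommendations worth following.

The standard model of this problem is *incentivized exploration* [8, 9]. The mean rewards of $K$ arms are drawn from a known prior. In each round a bandit algorithm recommends an arm to a new agent. The algorithm must be *Bayesian incentive-compatible* (BIC): given only the recommendation, the agent should be willing to follow it.

Mansour, Slivkins and Syrgkanis [9] showed that BIC algorithms attain optimal regret rates up to a prior-dependent factor, which can be exponential in $K$. Sellke and Slivkins [14] made the loss additive for independent priors. They proved that Thompson Sampling is BIC after a warm start, and determined up to a polynomial how many rounds the warm start takes. This number is typically exponential in the strength of the agents' beliefs. As they note, their lower bound has no apparent consequence for regret, and they ask whether the initial samples can be collected with polynomial regret.

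**Our scope.** We ask for the optimal Bayesian regret $R_{\rm BIC}(T)$ itself, for a given independent prior and a given horizon $T$. The point of comparison is $R^*(T)$, the optimal regret for the same prior without incentive constraints. Our general results assume nothing about the priors beyond independence, not even that every arm can be explored.

**Our results: the Gittins policy is BIC.** With discounted rewards, the optimal unconstrained policy is the Gittins index policy. Suppose each agent believes that her position in the sequence is geometric, with the planner's discount factor as its parameter. We prove that this policy is then exactly BIC, for any number of arms (Theorem 3.1). For such agents the price of incentives is zero.

**Our results: regret for every prior.** Now let agents know their positions. Fix an inverse-polynomial accuracy $\epsilon$. The *unlocking time* $\tau_j$ is the first round by which some BIC algorithm plays arm $j$ with probability at least $\epsilon$. We define a benchmark $\Phi_\tau(T)$: roughly, the regret of the Gittins policy when it may learn only about unlocked arms. Up to inverse-polynomial additive terms,

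$$\tfrac12\,\Phi_\tau(T)\;\le\; R_{\rm BIC}(T)\;\le\; O\big(\log^2 (KT)\big)\,\Phi_\tau(T)$$

(Theorem 4.1). Thus the $K^2T$ incentive constraints affect the optimal regret only through $K$ numbers. In particular, the time needed to sample an arm almost surely plays no role.

We then replace $\tau_j$ by an explicit time $\theta_j$, defined from the Gittins index of arm $j$ and from how fast the posterior mean of each competitor can fall. The resulting formula does not mention incentives, and it is tight up to a factor $O(K\log^3(KT))$ (Theorem 5.1).

**Our results: canonical priors.** Consider Beta priors with means in $[\frac14,\frac34]$ and strengths between $m$ and $M$. We prove that $R_{\rm BIC}(T)\le\tilde O(KM/m)\,R^*(T)$, again up to an inverse-polynomial term, and that the factor $M/m$ is necessary (Theorem 6.1). With equal strengths the factor does not depend on $M$ at all, whereas sampling every arm can take $2^{\Omega(M)}$ rounds [14]. We also answer the question of [14] positively for Beta and truncated Gaussian priors (Theorem 6.2).

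**Our techniques.** The Gittins policy plays in blocks. The discounted average reward of a block equals the index at its start, which is at least the posterior mean of every other arm. This gives the incentive constraints in discounted average.

To obtain them round by round, we launch the policy at a random time whose probability grows exponentially. In any fixed round, the age of the policy is then a truncated geometric variable. Truncation causes an error that is exponentially small in the length of the launch window. We cancel it with a side branch that runs with tiny probability. An arm therefore needs only a tiny incentive margin, and the size of that margin enters through its logarithm.

Exponential growth of the exploration probability appears in [8, 2] and is central to [14]. Our margins are the "padding" of [14], our side branch adapts the hidden exploration of [9], and our use of runs of zero rewards follows [14]. The new element is that the object being grown is the optimal policy itself. The facts we use about indices are classical [5, 15].

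**Further discussion.** Optimal BIC policies are known in special models, such as two deterministic arms [8], a single new product [2], and deterministic arms with restricted supports [3]. Papanastasiou, Bimpikis and Savva [10] study a discounted two-arm model with the Gittins policy as the first best. Frazier et al. [4] combine the Gittins and greedy policies using payments. Later work extends [14] to correlated, combinatorial and linear bandits [6, 7, 12, 13], through warm starts and sample complexity. We are not aware of earlier matching regret bounds that hold prior by prior.

For two arms, it was already observed in [8] that uncertainty about arrival times aligns the agents with the planner. In that case Theorem 3.1 is immediate, because BIC only says that the expected reward is at least the best prior mean. Ramalingam, Bastani and Roth [11] derive approximate incentive-compatibility from regret bounds when arrival times are uncertain. Theorem 3.1 is exact, and our regret results concern known arrival times.

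Our bounds are uniform over priors and horizons, and they lose logarithmic factors for this. For one fixed prior and $T\to\infty$, the additive guarantee of [14] can be sharper. We do not analyze running time.

**Open questions.** We do not know an explicit formula for the unlocking times that avoids the factor $K$ in Theorem 5.1, or whether this factor is needed in Theorem 6.1. Correlated priors call for a different benchmark, since the unconstrained optimum may then play a dominated arm for its information.

**Map of the paper.** Section 3 analyzes the Gittins policy. Section 4 characterizes the optimal regret, Section 5 gives the explicit formula, and Section 6 treats canonical priors.

## 2 Preliminaries

**Problem formulation.** There are $K\ge2$ arms. Their mean rewards $\mu_1,\dots,\mu_K\in[0,1]$ are independent, with known priors. Write $\mu_i^0=\mathbb E[\mu_i]$ and $\mu^*=\max_i\mu_i$, and order the arms so that $\mu_1^0\ge\dots\ge\mu_K^0$. In round $t$ the algorithm recommends an arm $A_t$. The agent plays it, and the algorithm observes a Bernoulli reward with mean $\mu_{A_t}$.

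We regard the rewards of each arm as drawn in advance. Let $\hat\mu_{i,n}$ be the posterior mean of $\mu_i$ after its first $n$ rewards, and $\hat\mu_i(t)$ its posterior mean at the start of round $t$. Given the history, including the algorithm's coins, the posterior is again a product.

The *margin* of arm $j$ over arm $i$ in round $t$ is

$$B_t(j,i)=\mathbb E\big[(\mu_j-\mu_i)\,\mathbf 1\{A_t=j\}\big].$$

An algorithm is BIC if all its margins are nonnegative. Let $\mathrm{Reg}_t=\mathbb E[\mu^*-\mu_{A_t}]$ and $R(T)=\sum_{t\le T}\mathrm{Reg}_t$. Then $R^*(T)$ and $R_{\rm BIC}(T)$ are the infima of $R(T)$ over all algorithms and over BIC algorithms. Always playing arm 1 is BIC, with regret $\rho_0=\mathbb E[\mu^*]-\mu_1^0=R^*(1)$ per round.

We use three simple facts without comment.

- Choosing among algorithms by an independent coin averages their margins.
- Repeating the recommendation of round $t$ in later rounds reproduces the margins of round $t$.
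- Suppose that on an event determined by some data, the algorithm *exploits*, meaning that it recommends an arm of largest conditional mean given that data. Then this event contributes nonnegatively to every margin.

**Conventions.** Fix $T\ge2$ and $0<\epsilon\le1/(4KT)$, and let $\Lambda=\ln(1/\epsilon)$. An arm is *flat* if $\mathrm{Var}(\mu_i)<\epsilon^2$. The letter $h$ denotes a positive integer, and $\beta=1-1/h$. Thus $\beta^h\le1/e$, and $\beta^h\ge1/4$ when $h\ge2$. All implicit constants are absolute.

**Gittins indices.** A *state* $x$ of an arm is its posterior, and $\bar x$ is the mean of $x$. Let $x_0=x,x_1,\dots$ be the states under repeated sampling. The index is

$$g(x)=\sup_{\nu\ge1}\ \frac{\mathbb E\sum_{n<\nu}\beta^n\bar x_n}{\mathbb E\sum_{n<\nu}\beta^n},$$

where $\nu$ ranges over stopping times, possibly infinite. Write $g_j(h)$ for the index of arm $j$ at its prior, so that $g_j(1)=\mu_j^0$. We need three standard facts [5, Ch. 2; 15].

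- **(G1)** $g(x)\ge\bar x$, and the supremum is attained at $\nu=\min\{n\ge1:g(x_n)\le g(x)\}$.
- **(G2)** Always playing an arm of largest index maximizes $\sum_t\beta^{t-1}\mathbb E[\mu_{A_t}]$.
- **(G3)** For any algorithm and any $t$, $\ \sum_{s\le t}\beta^{s-1}\,\mathbb E[(\mu_j-g_j(h))\mathbf 1\{A_s=j\}]\le0$.

Fact (G2) is the Gittins index theorem. To recall the other two, let $y$ be the index of the initial state, and let $W(x)=\sup_{\nu\ge0}\mathbb E\sum_{n<\nu}\beta^n(\bar x_n-y)$. Then $W(x)=\max\{0,\ \bar x-y+\beta\,\mathbb E W(x_1)\}$. It vanishes exactly when $g(x)\le y$, and stopping at the first such state is optimal. This gives (G1). Moreover,

$$\beta^tW(\text{state of arm $j$ after round $t$})+\sum_{s\le t}\beta^{s-1}(\hat\mu_j(s)-y)\mathbf 1\{A_s=j\}$$

is a supermartingale that starts at $0$. This gives (G3).

**Frozen arms.** For $U\subseteq[K]$, let $G(h,U)$ be the Gittins policy in which the arms outside $U$ are *frozen*. A frozen arm may be played, but its outcomes are discarded and its index stays at its prior mean. Ties are broken by a fixed order. Define

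$$\rho(h,U)=(1-\beta)\sum_{t\ge1}\beta^{t-1}\,\mathrm{Reg}_t\qquad\text{for the policy }G(h,U).$$

For an algorithm that discards the outcomes outside $U$, the frozen means can be replaced by constants without changing any expected reward. By (G2), $G(h,U)$ is therefore optimal among such algorithms. In particular $\rho(h,U)\le\rho(1,U)=\rho_0$.

Although we do not need it below, Whittle's formula [16] expresses $\rho$ through single-arm quantities:

$$\rho(h,U)=\int_0^1\Big(\prod_i\mathbb E\big[\beta^{N_i(y)}\big]-\prod_i\Pr[\mu_i\le y]\Big)\,dy .$$

Here $N_i(y)\in\{0,1,\dots,\infty\}$ is the number of samples after which the index of arm $i$ is first at most $y$.

**Lemma 2.1.**

(a) If an algorithm discards the outcomes outside $U$, then $h\,\rho(h,U)\le2R(h)$.

(b) Any algorithm $\mathcal A$ can be turned into one that discards the outcomes outside $U$. This increases $\mathrm{Reg}_t$ by $\sum_{i\notin U}\mathbb E_{\mathcal A}[(\mu_i-\mu_i^0)\mathbf 1\{A_t=i\}]$. The $i$-th term is at most $\epsilon$ if arm $i$ is flat or if $\Pr[A_t=i]\le\epsilon$.

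(c) Removing flat arms from $U$ increases $\rho(h,U)$ by at most $K\epsilon$.

*Proof.* For (a), restart the algorithm every $h$ rounds. Its discounted regret is at most $R(h)/(1-\beta^h)\le2R(h)$.

For (b), privately draw an independent copy of $\mu_i$ for each $i\notin U$, and feed $\mathcal A$ outcomes simulated from these copies. The joint law of the recommendations and $(\mu_i)_{i\in U}$ is unchanged, and the recommendations become independent of the other means.

For (c), apply (b) to $G(h,U)$. The terms of arms that were already frozen vanish. ∎

## 3 Incentivized Exploration via Gittins Indices

We first show that the Gittins policy satisfies every incentive constraint in discounted average.

**Theorem 3.1.** For any independent priors, any $h$ and any $U$, the policy $G(h,U)$ satisfies

$$\sum_{t\ge1}\beta^{t-1}B_t(j,i)\ge0\qquad\text{for all arms }i,j.$$

Hence it is BIC for agents who believe that their round is $t$ with probability $(1-\beta)\beta^{t-1}$.

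This belief is the natural one if the platform closes after each round with probability $1-\beta$, and agents know nothing more about their position. The policy $G(h,[K])$ then maximizes expected welfare, so the first best is implementable.

For agents who know their round, we create the uncertainty ourselves. Let $h\ge2$, and take a window of $w\ge h$ consecutive rounds ending at round $u$. Draw $S$ from the window, independently of everything else, with

$$\Pr[S=s]=c\,\beta^{u-s},\qquad c=\frac{1-\beta}{1-\beta^w}.$$

To *launch* $G(h,U)$ in this window is to run a fresh copy of it from round $S$ onward.

**Theorem 3.2.** If $G(h,U)$ is launched in a window of length $w$, then for every round $t$ and all arms $i,j$,

$$\mathbb E\big[(\mu_j-\mu_i)\mathbf 1\{A_t=j,\ S\le t\}\big]\ \ge\ \begin{cases}-2e^{-w/h}&\text{if }j\in U,\\ 0&\text{if }j\notin U,\end{cases}$$

and

$$\mathbb E\big[(\mu^*-\mu_{A_t})\mathbf 1\{S\le t\}\big]\le2\rho(h,U).$$

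By conditioning, the margin bounds also hold if the policy starts from the posterior given data collected before the window.

### 3.1 Proofs

*Proof of Theorem 3.1.* Posterior means in this proof refer to the data that the policy retains.

Suppose $j$ is frozen. Whenever it is recommended, its mean is at least the index of arm $i$, and hence at least the posterior mean of arm $i$. So $B_t(j,i)\ge0$ in every round.

Suppose $j\in U$ and $i\ne j$. Divide the plays of $j$ into blocks. A block starts when $j$ is played in a round $s$ that is not in an earlier block. Let $g$ be its index at that moment. The block lasts $\nu$ rounds, where $\nu\ge1$ is the number of plays after which the index is first at most $g$. Until then $j$ has the strictly largest index, so these plays are consecutive.

Condition on the data at the start of the block. The state of arm $i$ does not change during the block, and membership of a round in the block is determined by earlier data. By (G1),

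$$\mathbb E\sum_{n<\nu}\beta^n(\mu_j-\mu_i)=\mathbb E\sum_{n<\nu}\beta^n\big(\hat\mu_j(s+n)-\hat\mu_i(s)\big)=\big(g-\hat\mu_i(s)\big)\,\mathbb E\sum_{n<\nu}\beta^n .$$

This is nonnegative, because $\hat\mu_i(s)$ is at most the index of arm $i$, which is at most $g$. Multiply by $\beta^{s-1}$ and sum over the blocks. ∎

**Lemma 3.3.** For the policy $G(h,U)$, put $b_a=B_{a+1}(j,i)$ and $z_a=\mathrm{Reg}_{a+1}$ for $a\ge0$. For every $s\ge0$,

$$\sum_{a\ge s}\beta^{a-s}b_a\ge0\qquad\text{and}\qquad\sum_{a\ge s}\beta^{a-s}z_a\le h\,\rho(h,U).$$

*Proof.* Given the data retained in the first $s$ rounds, the policy continues as the Gittins policy for the posterior, which is a product. Theorem 3.1 gives the first inequality. By (G2), the continuation is at least as good as a fresh copy of $G(h,U)$ that ignores this data. Averaging over the data gives the second. ∎

*Proof of Theorem 3.2.* There is nothing to prove if $t$ precedes the window. Otherwise, on the event $S\le t$, the age $a=t-S$ ranges from $a_0=\max\{t-u,0\}$ to $a_1=t-u+w-1$. Each such age has probability $c\beta^{u-t+a}$. The first expectation equals

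$$c\sum_{a\ge a_0}\beta^{u-t+a}b_a\;-\;c\sum_{a>a_1}\beta^{u-t+a}b_a\ \ge\ 0-\frac{c\,\beta^w}{1-\beta}=-\frac{\beta^w}{1-\beta^w}\ \ge\ -2e^{-w/h}.$$

Here we used Lemma 3.3, $b_a\le1$, and $\beta^w\le e^{-w/h}\le1/e$. If $j\notin U$, every $b_a$ is nonnegative, so the expectation is too.

Since $z_a\ge0$ and $u-t+a_0\ge0$, Lemma 3.3 bounds the second expectation by $c\,h\,\rho(h,U)=\rho(h,U)/(1-\beta^w)\le2\rho(h,U)$. ∎

## 4 The Optimal Bayesian Regret

The *unlocking time* $\tau_j$ is the least $t$ such that some BIC algorithm plays arm $j$ within the first $t$ rounds with probability at least $\epsilon$. It is infinite if no such $t$ exists. For any vector of times $\mathbf t=(t_1,\dots,t_K)$, define

$$\Phi_{\mathbf t}(T)=\max_{1\le h\le T}\ h\cdot\rho\big(h,\{j:t_j\le h\}\big).$$

**Theorem 4.1.** For any independent priors,

$$\tfrac12\Phi_\tau(T)-KT\epsilon\ \le\ R_{\rm BIC}(T)\ \le\ O(\Lambda\log T)\,\Phi_\tau(T)+13KT\epsilon .$$

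**Remark 4.2.** With $\epsilon=(KT)^{-C}$ for a constant $C\ge2$, the additive terms are inverse-polynomial and $\Lambda=O(\log KT)$. With $\epsilon=\rho_0/(4KT)$ they can be dropped at a constant-factor cost, since $\Phi_\tau(T)\ge\rho_0$.

**Remark 4.3.** Let $R_{\rm rel}(T)$ be the optimal regret of a planner who ignores incentives but may not play arm $j$ before round $\tau_j$. Lemma 2.1(a) gives $R_{\rm rel}(T)\ge\frac12\Phi_\tau(T)$. A BIC algorithm violates some release date with probability at most $K\epsilon$, and can switch to arm 1 when it is about to do so. Hence $R_{\rm rel}(T)\le R_{\rm BIC}(T)+KT\epsilon$. So Theorem 4.1 says that incentive constraints are equivalent to release dates, up to the stated factors.

### 4.1 Lower bound

**Lemma 4.4.** Suppose $t_j\le\tau_j$ for every non-flat arm with $\tau_j\le T$. Then $R_{\rm BIC}(T)\ge\frac12\Phi_{\mathbf t}(T)-KT\epsilon$.

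*Proof.* Fix a BIC algorithm and $h\le T$, and let $U=\{j:t_j\le h\}$. Every arm outside $U$ is either flat, or is played in the first $h$ rounds with probability less than $\epsilon$. By Lemma 2.1(b), some algorithm that discards the outcomes outside $U$ has regret at most $R(h)+Kh\epsilon$ in $h$ rounds. Now apply Lemma 2.1(a) and $R(h)\le R(T)$. ∎

### 4.2 From probability to margin

Say that arm $j$ is *$\delta$-backed at time $t$* if some BIC algorithm has $B_t(j,i)\ge\delta$ for all $i\ne j$. By repeating its recommendation, that algorithm keeps this margin in all later rounds.

**Lemma 4.5.** Suppose a BIC algorithm plays arm $j$ within $t$ rounds with probability at least $q$. Then $j$ is $\delta$-backed at time $t+1$ for $\delta=q\,\mathrm{Var}(\mu_j)/(2t)$.

*Proof.* For some $s\le t$, the first play of $j$ occurs in round $s$ with probability at least $q/t$. Run the algorithm for $s$ rounds. If $A_s=j$ and the reward is $r$, toss a coin with heads probability $\frac12(1+r-\hat\mu_j(s))$. On heads, recommend $j$ in round $s+1$. In all other cases, exploit.

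Exploitation contributes nonnegatively to every margin. Heads contribute the following to $B_{s+1}(j,i)$:

$$\tfrac12B_s(j,i)+\tfrac12\,\mathbb E\big[\mathbf 1\{A_s=j\}\,(\mu_j-\mu_i)\,(r-\hat\mu_j(s))\big].$$

Condition on the history before round $s$ and on $A_s=j$. The variable $r-\hat\mu_j(s)$ has mean zero and is independent of $\mu_i$. Its covariance with $\mu_j$ is the posterior variance of $\mu_j$, which equals $\mathrm{Var}(\mu_j)$ at the first play. So the display is at least $q\,\mathrm{Var}(\mu_j)/(2t)$. ∎

### 4.3 The algorithm

Fix an integer $L\ge1$ and $p\in(0,1)$. Let $k^*$ be the largest $k\ge1$ with $L2^k<T$, or $0$ if there is none. *Window $k$* consists of the rounds $L2^k<t\le L2^{k+1}$. Take sets $J_1\subseteq\dots\subseteq J_{k^*}$ such that every arm in $J_k$ is $\delta$-backed at time $L2^k$.

> **Algorithm.** One hidden coin, tossed at the start, selects a branch.
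>
> *Backing branch (probability $p$).* Choose $j\in[K]$ uniformly. Run a BIC algorithm that backs $j$ at time $L2^k$, for the first $k$ with $j\in J_k$, and keep its margin afterwards. If there is no such $k$, always play arm 1.
>
> *Main branch (probability $1-p$).* Start by playing arm 1. For each $k=1,\dots,k^*$, independently launch $G(2^k,J_k)$ in window $k$. Each copy starts from the prior and runs until the next launch.

**Proposition 4.6.** Suppose $L\ge\ln\frac{4K}{p\delta}$, and let $\rho_k=\rho(2^k,J_k)$ for $k\ge1$. Then the algorithm is BIC. It has $\mathrm{Reg}_t\le p+\rho_0$ for $t\le2L$, and $\mathrm{Reg}_t\le p+2\rho_k+2\rho_{k-1}$ in window $k$. Consequently,

$$R(T)\le pT+6L\sum_{k=0}^{k^*}2^k\rho_k. \tag{4.1}$$

*Proof.* In the first $2L$ rounds both branches are BIC, and the main branch plays arm 1.

Let $t$ lie in window $k$, and let $S_k$ be the launch time in that window. On $S_k\le t$, the main branch follows copy $k$. On $S_k>t$, it follows copy $k-1$, or plays arm 1 if $k=1$. The event $S_k>t$ is independent of the means and of the earlier copy. We can therefore apply Theorem 3.2 to each copy, with $w/h=L$.

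It follows that the main branch has regret at most $2\rho_k+2\rho_{k-1}$ in round $t$. Its margins for an arm $j$ are nonnegative if $j\notin J_k$, and at least $-4e^{-L}$ if $j\in J_k$. In the latter case the backing branch contributes at least $p\delta/K\ge4e^{-L}$. It never contributes negatively. So the algorithm is BIC.

The backing branch adds at most $p$ to the regret of each round. Summing over the windows gives (4.1). ∎

**Corollary 4.7.** Let $L\ge\ln\frac{4K}{\epsilon\delta}$. Suppose that for $1\le k\le k^*$, every non-flat arm with $t_j\le2^k$ is $\delta$-backed at time $L2^k$. Then

$$R_{\rm BIC}(T)\le6L(1+\log_2T)\,\Phi_{\mathbf t}(T)+13KT\epsilon .$$

*Proof.* Let $J_k$ be the set of these arms, and take $p=\epsilon$. We have $\rho_0\le\Phi_{\mathbf t}(T)$. For $k\ge1$, Lemma 2.1(c) gives $2^k\rho_k\le\Phi_{\mathbf t}(T)+2^kK\epsilon$. Substitute in (4.1) and use $L\sum_{k=1}^{k^*}2^k\le2T$. ∎

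*Proof of Theorem 4.1.* The lower bound is Lemma 4.4 with $\mathbf t=\tau$. By Lemma 4.5, a non-flat arm with $\tau_j\le T$ is backed at time $\tau_j+1$ with margin $\epsilon^3/(2T)\ge\epsilon^4$. Apply Corollary 4.7 with $\delta=\epsilon^4$ and $L=\lceil6\Lambda\rceil$. ∎

## 5 An Explicit Formula

The unlocking times are defined by optimizing over BIC algorithms. We now replace them by single-arm quantities. Let

$$P_i(n,y)=\Pr\Big[\min_{0\le l\le n}\hat\mu_{i,l}\le y\Big]$$

be the probability that the posterior mean of arm $i$ falls to $y$ within $n$ samples. Define $\theta_j$ as the least $n\ge1$ such that

$$P_i\big(n,g_j(h)\big)\ \ge\ \epsilon^{6n/h}\qquad\text{for all }i\ne j\text{ and all }1\le h\le n, \tag{5.1}$$

or $\infty$ if there is none.

The intuition is as follows. In states where the competitors look no better than $g_j(h)$, exploration of arm $j$ can grow by a constant factor every $h$ rounds. Condition (5.1) says that such states are likely enough for $n/h$ growth steps to make up for their rarity.

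**Theorem 5.1.** For any independent priors,

$$\tfrac12\Phi_\theta(T)-KT\epsilon\ \le\ R_{\rm BIC}(T)\ \le\ O(K\Lambda^2\log T)\,\Phi_\theta(T)+13KT\epsilon .$$

The algorithm behind this upper bound is explicit. It is built from greedy play and Gittins policies.

### 5.1 Lower bound

**Lemma 5.2.** Every BIC algorithm satisfies $\beta^{t-1}B_t(j,i)\le h\,P_i(t-1,g_j(h))$, for all $t$, $h\ge2$ and $i\ne j$.

*Proof.* Put $y=g_j(h)\le1$. Since all margins are nonnegative,

$$\beta^{t-1}B_t(j,i)\le\sum_{s\le t}\beta^{s-1}\mathbb E\big[(\mu_j-y)\mathbf 1\{A_s=j\}\big]+\sum_{s\le t}\beta^{s-1}\mathbb E\big[(y-\hat\mu_i(s))\mathbf 1\{A_s=j\}\big].$$

The first sum is at most $0$ by (G3). Each expectation in the second sum is at most $\Pr[\hat\mu_i(s)\le y]\le P_i(t-1,y)$. ∎

**Lemma 5.3.** Suppose $\mu_1^0\le1-\epsilon$. Then $\theta_j\le\tau_j$ for every non-flat arm with $\tau_j\le T$.

*Proof.* We check (5.1) for $n=\tau_j$.

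Let $2\le h\le n$. By Lemma 4.5, arm $j$ is $\epsilon^4$-backed at time $n+1$. Lemma 5.2 then gives

$$P_i(n,g_j(h))\ \ge\ \epsilon^4\beta^n/h\ \ge\ \epsilon^5\,4^{-n/h}\ \ge\ \epsilon^{6n/h}.$$

Let $h=1$. Take a BIC algorithm that attains $\tau_j$, and the first round $s\le n$ in which it plays $j$ with positive probability. Then $\hat\mu_j(s)=\mu_j^0$ almost surely. Since $B_s(j,i)\ge0$, we have $\hat\mu_i(s)\le\mu_j^0$ with positive probability. So some sequence of outcomes of arm $i$, containing $f<n$ zeros, brings its posterior mean to at most $\mu_j^0$.

The order of the outcomes does not matter, and a reward of one never lowers the posterior mean. Hence $f$ zeros alone suffice. By Jensen's inequality, their probability is $\mathbb E(1-\mu_i)^f\ge(1-\mu_i^0)^f\ge\epsilon^n$. ∎

### 5.2 Upper bound

**Lemma 5.4.** Fix an arm $j$, an integer $n\ge1$ and $y\ge\mu_j^0$. Run the greedy algorithm, which always exploits, until all posterior means are at most $y$ or $(K-1)n$ rounds have passed. With probability at least $\prod_{i\ne j}P_i(n,y)$, it stops with all posterior means at most $y$ and arm $j$ unplayed.

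Consequently, $j$ is $\delta$-backed at time $Kn+1$ for

$$\delta=\frac{\mathrm{Var}(\mu_j)}{2Kn}\prod_{i\ne j}P_i(n,\mu_j^0).$$

*Proof.* By independence, with the stated probability the posterior mean of every arm $i\ne j$ falls to $y$ within its first $n$ samples. Before it stops, greedy plays only arms whose posterior mean exceeds $y$. So it never plays $j$, and on this event it plays each other arm at most $n$ times. This proves the first claim.

For the second, take $y=\mu_j^0$ and exploit once more after stopping, breaking ties toward $j$. Then apply Lemma 4.5. ∎

**Lemma 5.5.** Let $j$ be non-flat, let $n=\theta_j$, and suppose $20Kn\Lambda^2\le T$. Then $j$ is $\epsilon^{12K}$-backed at some time at most $20Kn\Lambda^2$.

*Proof.* For $0\le k\le\log_2n$, put

$$w=\lceil13Kn\Lambda\rceil,\qquad s_k=Kn+1+k(w+1),\qquad\delta_k=\epsilon^{6Kn/2^k}.$$

Since $\log_2n\le1.45\Lambda$ and $\Lambda\ge\ln16$, we have $s_k\le20Kn\Lambda^2\le T$. We show by induction that $j$ is $\delta_k$-backed at time $s_k$. This suffices, because the largest $k$ has $\delta_k\ge\epsilon^{12K}$.

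For $k=0$, Lemma 5.4 and (5.1) with $h=1$ give margin at least $\epsilon^{6(K-1)n+3}\ge\delta_0$.

For $k\ge1$, let $h=2^k$ and $y=g_j(h)$. Toss a fair coin. On heads, run the algorithm from step $k-1$ and keep its margin. On tails, proceed in three stages.

1. Run the procedure of Lemma 5.4 with this $y$, and call its data $\mathcal H$.
2. Until the launch in stage 3, exploit using $\mathcal H$ alone.
3. In the $w$ rounds following $s_{k-1}$, launch $G(h,\{j\})$ for the posterior given $\mathcal H$, breaking ties toward $j$.

By Theorem 3.2, the tails branch has nonnegative margins for all recommendations other than $j$. Its margins for $j$ are at least

$$-2e^{-w/h}\ \ge\ -2\epsilon^{13Kn/h}\ \ge\ -\delta_{k-1},$$

and they can be negative only after round $s_{k-1}$. The heads branch cancels this deficit, so the mixture is BIC.

By Lemma 5.4 and (5.1), stage 1 succeeds with probability at least $\epsilon^{6(K-1)n/h}$. In that case arm $j$ has index $y$ and all frozen arms have index at most $y$, so $j$ is played at the launch. Lemma 4.5 now backs $j$ at time $s_k$, with margin at least

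$$\tfrac12\,\epsilon^{6(K-1)n/h}\cdot\frac{\epsilon^2}{2T}\ \ge\ \epsilon^{6(K-1)n/h+3}\ \ge\ \delta_k .\qquad∎$$

*Proof of Theorem 5.1.* If $\mu_1^0>1-\epsilon$, then $\Phi_\theta(T)\le T\rho_0<T\epsilon$ and the lower bound is trivial. Otherwise it follows from Lemmas 5.3 and 4.4. For the upper bound, combine Lemma 5.5 with Corollary 4.7, taking $\delta=\epsilon^{12K}$ and $L=\lceil20K\Lambda^2\rceil$. ∎

## 6 Canonical Priors

We use one standard estimate. The algorithm UCB1 plays an arm with gap $\Delta$ at most $8\Delta^{-2}\ln T+5$ times in expectation [1]. Suppose each gap $\mu^*-\mu_j$ has density at most $D\ge1$ on $(0,1]$. Integrating $\min\{T\Delta,\ 8\Delta^{-1}\ln T+5\}$ against this density gives

$$R^*(T)=O(KD\log^2T). \tag{6.1}$$

### 6.1 Beta priors

As in [14], the *strength* of $\mathrm{Beta}(a,b)$ is $a+b$.

**Theorem 6.1.** Consider Beta priors with means in $[\frac14,\frac34]$ and strengths $M_i\in[m,M]$, where $m\ge4$.

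(a) Every such instance satisfies

$$R_{\rm BIC}(T)\le O\Big(K\,\frac Mm\,\Lambda\log T\Big)\,R^*(T)+O(KT\epsilon).$$

(b) Let $m\ge C$ and $M\ge Cm\ln m$, for a large absolute constant $C$. Then some such instance with $K=2$ has, at $T=\lceil M\rceil$,

$$R_{\rm BIC}(T)=\Omega(M/\sqrt m)\qquad\text{and}\qquad R^*(T)=O(\sqrt m\log^2M).$$

We first record three facts about these priors.

**(B1)** The $l$-th increment of the martingale $\hat\mu_{i,l}$ lies in a predictable interval of length $1/(M_i+l)$. By the Azuma–Hoeffding inequality, for $n\le\infty$ and with $\hat\mu_{i,\infty}=\mu_i$,

$$\Pr\Big[\sup_{l\le n}|\hat\mu_{i,l}-\mu_i^0|\ge x\Big]\le2\exp\big(-2x^2\max\{M_i,\ M_i^2/n\}\big).$$

**(B2)** By Stirling's formula, the prior density $f_i$ is $O(\sqrt{M_i})$ everywhere. On $[\frac1{16},\frac{15}{16}]$ it is at least $\Omega(\sqrt{M_i})\exp\big(-O(M_i(x-\mu_i^0)^2)\big)$.

**(B3)** Let $\xi_i=\pm1$ indicate on which side of its median $\mu_i$ falls. Then $\mathbb E[\mu_i\mid\xi_i]=\mu_i^0+\alpha_i\xi_i$, where

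$$\alpha_i=\mathbb E|\mu_i-\text{median}|\ \ge\ \frac1{4\sup f_i}\ \ge\ \frac{c_1}{\sqrt{M_i}}$$

for an absolute constant $c_1\in(0,1]$. In particular, $\mathrm{Var}(\mu_i)\ge c_1^2/M_i$.

*Proof of Theorem 6.1(a).* If $m\ge\epsilon^{-2}$, all arms are flat, so $\rho_0\le K\epsilon$ and playing arm 1 suffices. We may thus assume $m<\epsilon^{-2}$, which gives $\ln M\le M/m+2\Lambda$.

*Step 1: the arms that matter.* Let $J=\{j:\mu_j^0\ge\mu_1^0-2\sqrt{\Lambda/m}\}$. By (B1), arm 1 beats every arm outside $J$, except with probability $2K\epsilon^2$. Run $G(h,[K])$ with the arms outside $J$ simulated as in Lemma 2.1(b), and play arm 1 whenever one of them is requested. Together with Lemma 2.1(a), this shows

$$h\,\rho(h,J)\le2R^*(h)+2Kh\epsilon^2. \tag{6.2}$$

*Step 2: backing these arms.* Fix $j\in J$ and an arm $i$ with $d=\mu_i^0-\mu_j^0>0$. Let $n=\lceil8M_i\rceil$. We have $\hat\mu_{i,n}\le\mu_j^0$ exactly when the number of ones is at most $n\mu_j^0-M_id$.

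Put $z=\mu_j^0-d/8-1/n\ge5/32$. If $\mu_i\le z$, it suffices to see at most $n\mu_i+1$ ones. This has probability at least $\frac12$, since a binomial median is within one of the mean. By (B2), the interval $[z-\frac18M_i^{-1/2},\,z]$ has prior mass $\exp(-O(1+M_id^2))$. Since $d^2\le4\Lambda/m$,

$$P_i(\lceil8M\rceil,\mu_j^0)\ge\exp(-O(\Lambda M/m)).$$

For the remaining arms $i$, this probability is $1$. By Lemma 5.4, every $j\in J$ is therefore $\delta$-backed at time $O(KM)$, with $\ln(1/\delta)=O(K\Lambda M/m)$.

*Step 3: short horizons.* Put $h_0=c_1^2m/(16\Lambda)$. We claim that for $h\le h_0$,

$$h\rho_0\le2R^*(h)+8Kh\epsilon^2. \tag{6.3}$$

The function $F(\lambda)=\mathbb E\max_i(\mu_i^0+\lambda\alpha_i\xi_i)$ is convex. It satisfies $F(0)=\mu_1^0$, and $F(1)\le\mathbb E\mu^*$ by Jensen's inequality. Hence $F(\frac12)\le\mathbb E\mu^*-\rho_0/2$.

Let $X_i=\hat\mu_{i,h}-\mu_i^0$. By (B1), $|X_i|<\alpha_i/4$ except with probability $2\epsilon^2$. Set $X_i$ to zero on the exceptional event and subtract the mean of the result, obtaining $Y_i$. Then $\mathbb E|X_i-Y_i|\le4\epsilon^2$.

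The $Y_i$ are independent and centered, with $|Y_i|\le\alpha_i/2$. Replacing each by $\alpha_i\xi_i/2$ can only increase the expectation of a convex function. Therefore

$$\mathbb E\max_i\hat\mu_{i,h}\ \le\ F(\tfrac12)+4K\epsilon^2\ \le\ \mathbb E\mu^*-\rho_0/2+4K\epsilon^2 .$$

The left side bounds the expected reward of any algorithm in each of its first $h$ rounds. This proves (6.3).

*Step 4: conclusion.* Apply Proposition 4.6 with $p=\epsilon$ and $L=\lceil C'K\Lambda M/m\rceil$. Take $J_k=J$ if $2^k\ge h_0$, and $J_k=\emptyset$ otherwise. For a large constant $C'$, Step 2 verifies the hypotheses, since $Lh_0\ge C'c_1^2KM/16$.

By (6.2) and (6.3), $2^k\rho_k\le2R^*(T)+8K2^k\epsilon^2$ for $1\le k\le k^*$. Also $\rho_0\le R^*(T)$. The claim follows from (4.1). ∎

*Proof of Theorem 6.1(b).* Put $d=c_1/(2\sqrt m)$. Give arm 1 strength $M$ and mean $\frac12$. Give arm 2 strength $m$ and mean $\frac12-d$. The bound on $R^*$ follows from (B2) and (6.1). By Jensen's inequality and (B3),

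$$\rho_0\ \ge\ \mathbb E(\mu_2-\tfrac12)_+\ \ge\ \tfrac12(\alpha_2-d)\ \ge\ d/2 .$$

We next bound the index of arm 2. Let $N$ be independent of the rewards, with $\Pr[N=n]=(1-\beta)\beta^n$ for $n\ge0$. Fix a stopping time $\nu\ge1$ and let $q=\Pr[N<\nu]$. Then $\mathbb E\min\{N,\nu\}\le hq$. Each increment of $\hat\mu_{2,n}$ has conditional variance at most $1/(4m^2)$. By Cauchy–Schwarz,

$$\mathbb E\big[(\hat\mu_{2,N}-\mu_2^0)\mathbf 1\{N<\nu\}\big]\ \le\ \sqrt{q\cdot\frac{hq}{4m^2}}\ =\ q\,\frac{\sqrt h}{2m}.$$

Dividing by $q$ and maximizing over $\nu$ gives $g_2(h)\le\mu_2^0+\sqrt h/(2m)$.

Take $h=\lfloor c_1^2m/4\rfloor\ge2$, so that $g_2(h)\le\frac12-d/2$. By Lemma 5.2 and (B1), every BIC algorithm has

$$B_t(2,1)\le2h\,4^{t/h}\exp\big(-c_1^2M/(8m)\big).$$

For $t\le c_1^4M/192$, this is at most $2m\exp(-c_1^2M/(16m))\le d/4$. In each of these $\Omega(M)$ rounds, $\mathrm{Reg}_t=\rho_0-B_t(2,1)\ge d/4$. ∎

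### 6.2 The regret of collecting initial samples

Call a prior *$D$-regular* if its density is at most $D$, and both $[0,x]$ and $[1-x,1]$ have mass at least $(x/3)^D$ for every $x\in(0,1]$. Beta priors with parameters in $[1,M]$ are $O(M)$-regular. A Gaussian with mean in $[0,1]$ and variance $\sigma^2\le1$, truncated to $[0,1]$, is $O(\sigma^{-2})$-regular. In both families $D$ is polynomial in the inverse standard deviation, as in the question of [14].

**Theorem 6.2.** Suppose all priors are $D$-regular. For every $N\ge1$, some BIC algorithm collects $N$ samples of each arm almost surely, within a number of rounds fixed in advance. Its Bayesian regret over these rounds is at most $KN+\mathrm{poly}(K,D,\log N)$.

*Proof.* The density bound puts each prior mean in $[\frac1{2D},1-\frac1{2D}]$ and makes each variance at least $1/(12D^2)$. Comparing the ranges $\mu_i\ge\frac1{4D}$ and $\mu_i\le\frac1{8D}$ gives

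$$\Pr\big[\mu_i\ge\tfrac1{4D}\ \big|\ n\text{ zeros}\big]\le(24D)^De^{-n/(8D)} .$$

So $n=O(D^2\log2D)$ zeros bring any posterior mean to at most $\frac1{2D}$. They occur with probability at least $(2D)^{-n}$. By Lemma 5.4, every arm is $e^{-\mathrm{poly}(K,D)}$-backed at time $Kn+1$.

Let $T$ be a multiple of 4 of order $Ne^{CKD}$, for a large constant $C$. Apply Proposition 4.6 with $p=1/T$, all $J_k=[K]$, and $L=\mathrm{poly}(K,D)+\lceil\ln T\rceil$. By Lemma 2.1(a) and (6.1), the resulting BIC algorithm $\mathcal A$ has

$$\mathrm{Reg}_t\le\frac1T+\frac{O(LKD\log^2T)}t\qquad(t\le T).$$

Its total regret is therefore $\mathrm{poly}(K,D,\log N)$.

Let $A^*$ be the best arm, and put $\eta=\frac13\,9^{-KD}$. Consider the event that $\mu_j\ge\frac23$ and all other means are at most $\frac13$. It shows that $\mathbb E[(\mu_j-\mu_i)\mathbf 1\{A^*=j\}]\ge\eta$ for all $i\ne j$.

The two largest means are within $x$ of each other with probability at most $KDx$. Hence $\Pr[A_t\ne A^*]\le KDx+\mathrm{Reg}_t/x$. Take $x=\eta/(4KD)$. For large $C$, this probability is at most $\eta/2$ whenever $T/2<t\le T$. In these rounds, all margins of $\mathcal A$ between distinct arms are thus at least $\eta/2$.

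Now choose a round uniformly from $(T/2,3T/4]$. Pause $\mathcal A$ there for $KN$ rounds, play each arm $N$ times, and resume $\mathcal A$. For large $C$ we have $4KN/T\le\eta/4$, so the sampling ends by round $T$.

The first $T/2$ rounds are unchanged. Each later round is an inserted round with probability at most $\eta/4$. Otherwise it is a round of $\mathcal A$ from $(T/2,T]$. Its margins are therefore at least $(1-\eta/4)\,\eta/2-\eta/4\ge0$. So the algorithm is BIC, and the inserted rounds add at most $KN$ to its regret. ∎
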